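\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pfbegin}{\noindent{\bf Proof:\ }}
\newcommand{\pfend}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\e}{{\bf e}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\title{Suslin's Stability Theorem with a Number of Factors Linear in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an infinite field and $n\geq 3$. We show that a matrix of degree
$d$ in $SL_n(k[x_1,\ldots,x_m])$ is a product of $O(nd(n+m))$ elementary
matrices, and also of $O(n^3d^2)$ elementary matrices, however large $m$ is.
The constants are absolute. Over a finite field the same holds up to
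logarithmic factors. If $k$ has infinite transcendence degree, then $n^2d/9$
factors can be necessary. For such $k$ the growth in $d$ is therefore exactly
linear for all $n$ and $m$, and for $m\leq n$ the worst case is $n^2d$ up to
an absolute constant.
\end{abstract}

\section{Introduction}
In 1977, A. Suslin \cite{suslin} proved his {\em stability theorem}, which
over a field reads as follows:
\begin{quote}
For a field $k$ and $n\geq 3$, the group $SL_n(k[x_1,\ldots,x_m])$ is
generated by the elementary matrices $E_{ij}(a)=I+ae_{ij}$, $i\neq j$.
\end{quote}
H. Park and C. Woodburn \cite{pw} turned this into an algorithm that finds a
{\em realization} of a given matrix, that is, a factorization into elementary
matrices. They give no bound on the number of factors, and they end with the
problem of shortening the output. This paper is about how short a realization
can be.

\begin{definition}
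The {\em length} $\ell(A)$ is the least number of factors in a realization of
$A$. For $n\geq 3$ and $m,d\geq 1$, let $\ell_k(n,m,d)$ be the supremum of
$\ell(A)$ over all $A\in SL_n(k[x_1,\ldots,x_m])$ whose entries have total
degree at most $d$.
\end{definition}

For $m=1$, Euclidean division gives a bound linear in $d$. W. van der Kallen
\cite{vdk} showed that there is no bound independent of $d$ when $k$ has
infinite transcendence degree over its prime field. In several variables,
L. Caniglia et al.\ \cite{ccd} reduce a unimodular $r\times s$ matrix to
standard form with $O(m^2s^2(r(d+1))^{2m})$ factors, some of which are
unfactored blocks from $SL_{r+1}$; see also \cite{cdm}. L. Vaserstein
\cite{vas} (see also \cite{gv}) reduces $SL_n$ to $SL_2$ by a number of
elementary operations that depends only on $n$ and $m$. This leaves a
$2\times 2$ block, which carries all the dependence on $d$. We know of no
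earlier bound for a complete realization that is linear in $d$ for every $m$,
or that is polynomial in $n,d$ and free of $m$. We prove both.

\begin{thm}\label{thm:upper}
(Upper Bound) There is an absolute constant $C$ such that, for every infinite
field $k$,
$$\ell_k(n,m,d)\ \leq\ C\,nd\,\bigl(n+\min(m,n^2d)\bigr).$$
For a finite field $k$ the same holds with $d$ replaced by $\kappa d$ on the
right, where $\kappa$ is the least positive integer with $|k|^\kappa>n^2d$.
\end{thm}

\begin{thm}\label{thm:lower}
(Lower Bound) Let $k$ be any field. If either $m$ or the transcendence degree
of $k$ over its prime field is at least $\binom n2d$, then
$\ell_k(n,m,d)\geq n^2d/9$.
\end{thm}

\begin{cor}
If $k$ has infinite transcendence degree, for instance $k=\mathbb R$ or
$\mathbb C$, then for all $n\geq 3$ and $m,d\geq 1$,
$$\tfrac19\,n^2d\ \leq\ \ell_k(n,m,d)\ \leq\ C\,(1+m/n)\,n^2d.$$
\end{cor}

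\begin{remark}
All rings are commutative, and $\dim$ is the Krull dimension, with $\dim 0=-1$.
The standard basis columns are written $\e_i$. A vector is {\em unimodular} if
its entries generate the unit ideal. Suslin's theorem is not assumed below.
\end{remark}

\begin{itemize}
\item In section 2, we compare $\ell$ with a length that is invariant under
conjugation.
\item In section 3, we count the factors in the {\em Quillen Induction
Process}, and prove a {\em Covering Theorem} that limits the number of local
pieces to be glued.
\item In section 4, we restrict $A$ to a rational curve joining $0$ to $x$.
This removes all the variables at once, and reduces Theorem~\ref{thm:upper} to
matrices over $R[t]$ that have a Smith form at infinity.
\item In section 5, we realize those matrices by a matrix version of
{\em Murthy's Algorithm}.
\item In section 6, we prove Theorem~\ref{thm:lower} by means of the
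{\em Steinberg relations}, and state what remains open.
\end{itemize}

\section{Transvections and Normality}
Let $S$ be a ring and $n\geq 3$. A square matrix is {\em alternating} if it is
skew-symmetric with zero diagonal.

\begin{definition}
A {\bf transvection} over $S$ is a matrix $I+uu^\top a$, with $u\in S^n$ a
column and $a$ alternating, or the transpose of such a matrix. A
{\bf line matrix} is a matrix $I+\e_iv$, with $v$ a row and $v_i=0$, or the
transpose of such a matrix. For $g\in GL_n(S)$, let $\|g\|\leq\infty$ be the
least number of transvections with product $g$.
\end{definition}

Since $u^\top au=0$, the inverse of a transvection is a transvection. So is
any conjugate, because
$g(uu^\top a)g^{-1}=(gu)(gu)^\top\cdot(g^{-1})^\top ag^{-1}$. Hence
$\|\cdot\|$ is subadditive and invariant under inversion and conjugation. It
does not increase under ring homomorphisms.

If a column $u$ is unimodular and a row $v$ satisfies $vu=0$, then $I+uv$ is a
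transvection: choose a row $y$ with $yu=1$ and take $a=y^\top v-v^\top y$. In
particular, line matrices are transvections.

The next lemma is the computation behind Suslin's normality theorem
\cite{suslin}, with the terms collected in three groups. See \cite{sv} for
other decompositions of this kind.

\begin{lemma}\label{lem:line}
A transvection is a product of $15$ line matrices. Hence
$\ell(g)\leq 15n\|g\|$.
\end{lemma}
\pfbegin
It suffices to treat $I+uu^\top a$. Any pair of indices misses one of $1,2,3$,
so $a=a_1+a_2+a_3$, where $a_i$ is alternating with zero $i$-th row and column.
Then
$$I+uu^\top a=\prod_{i=1}^3(I+uu^\top a_i).$$
Fix $i$ and put $v=u^\top a_i$, so that $vu=0$ and $v_i=0$. Put
$u'=u-u_i\e_i$, $X=u'\e_i^\top$ and $Y=\e_iv$. Then $X^2=Y^2=YX=0$ and
$XY=u'v$, so
$$I+uv=(I+X)(I+Y)(I-X)(I-Y)(I+u_iY).$$
These are five line matrices, and a line matrix is a product of $n-1$
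elementary matrices.
\pfend

For $M\in GL_n(R[t])$ we put
$$\rho(M)=\|M(0)^{-1}M(t)\|,$$
computed over $R[t]$. Invariance under conjugation gives
\begin{equation}\label{eq:rho}
\rho(MM')\leq\rho(M)+\rho(M'),\qquad \rho(M^{-1})=\rho(gMg')=\rho(M)
\end{equation}
for $g,g'\in GL_n(R)$. A line matrix $X$ has $\rho(X)\leq 1$.

\section{Glueing of Short Local Realizations}
We begin by counting the factors in the glueing argument of Quillen and
Suslin, in the form given in \cite[Theorem 1]{pw}.

\begin{lemma}\label{lem:glue}
Let $R$ be a domain, let $f_1,\ldots,f_K$ generate its unit ideal, and let
$M\in GL_n(R[t])$. If $\rho(M)\leq N$ over each $R_{f_i}[t]$, then
$\|M(0)^{-1}M(1)\|\leq 30KN$ over $R$.
\end{lemma}
\pfbegin
Discard those $f_i$ that are zero, and let $f$ be one of the others. By
{\bf Lemma~\ref{lem:line}}, the matrix $G(t,Z)=M(t)^{-1}M(t+Z)$ is a product of
$30N$ line matrices $X_j(Z)$ over $R_f[t][Z]$. Write $X_j(Z)=X_j(0)X_j'$ and
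$C_j=X_1(0)\cdots X_j(0)$. Since $G(t,0)=I$,
$$G=\prod_{j=1}^{30N}C_jX_j'C_j^{-1}.$$
Here $X_j'$ is a line matrix congruent to $I$ modulo $Z$. So each factor, or
its transpose, has the form $I+Zuu^\top a$ with $u$ and an alternating $a$ over
$R_f[t,Z]$. Choose $c$, the same for all factors and all $f$, such that $f^cu$
and $f^ca$ have entries in $R[t,Z]$. Then $\|G(b,f^{3c}g)\|\leq 30N$ over $R$
for all $b,g\in R$.

Now write $1=\sum f_i^{3c}g_i$ and $b_i=\sum_{j\leq i}f_j^{3c}g_j$. The lemma
follows from
$$M(0)^{-1}M(1)=\prod_{i=1}^KG(b_{i-1},f_i^{3c}g_i).$$
\pfend

The number $K$ matters. The usual induction on dimension gives $\dim R+1$
pieces (compare \cite{cdm}). We will need only about $4\dim R/n$, because the
choices made in section 5 have the following lifting property for $r$ about
$n/2$.

\begin{definition}
Let $R$ be Noetherian and $r\geq 1$. A finitely generated $R$-algebra $T$ is
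{\bf $r$-flexible} if every $R$-homomorphism $T\to S/J$ lifts to $T\to S$
whenever $S$ is a Noetherian $R$-algebra, $J$ is an ideal of $S$, and either
$\dim S<r$ or $J$ lies in the Jacobson radical of $S$.
\end{definition}

Taking $J=S$ shows that $T$ maps to every such $S$ of dimension less than $r$.
Flexibility is preserved by base change between Noetherian rings. If $T'$ is
$r$-flexible over $T$ and $T$ is $r$-flexible over $R$, then lifting in two
stages shows that $T'$ is $r$-flexible over $R$.

We use {\em Bass's stable range theorem} \cite{bass}: if $B$ is Noetherian,
$b\in B^j$ with $j>\dim B$, $a\in B$, and $(b,a)$ is unimodular, then $b+az$ is
unimodular for some $z\in B^j$.

\begin{lemma}\label{lem:flex}
Let $R$ be Noetherian and let $B$ be an $R$-algebra that is free of finite rank
as a module. Let $b\in B^j$ with $j\geq r$, let $a\in B$, and suppose that
$(b,a)$ is unimodular. Then there are an $r$-flexible $R$-algebra $T$ and
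$z\in(B\otimes_RT)^j$ such that $b+az$ is unimodular.
\end{lemma}
\pfbegin
Fix a basis of $B$. Let $T$ be generated by the coordinates of a row $y$ and a
column $z$, subject to the coordinates of the equation $y(b+az)=1$.
Homomorphisms $T\to S$ are then the solutions of this equation over
$B_S=B\otimes_RS$.

Given a solution modulo $J$, lift $y$ and $z$ arbitrarily. Put $b'=b+az$, so
that $yb'=1-\epsilon$ with $\epsilon\in JB_S$. If $J$ lies in the radical of
$S$, then $\epsilon$ lies in the radical of the finite $S$-algebra $B_S$, and
$b'$ is unimodular. If $\dim S<r$, then $\dim B_S<j$. Both $a$ and $\epsilon$
are units modulo the entries of $b'$, so $(b',a\epsilon)$ is unimodular. By
Bass's theorem, $b'$ becomes unimodular when $z$ is replaced by a suitable
$z+\epsilon z'$.

In either case, choose $y'$ with $y'b'=1$. Then $y+(1-yb')y'$ and $z$ form a
solution that lifts the given one.
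\pfend

\begin{thm}\label{thm:cover}
(Covering Theorem) Let $R$ be Noetherian, let $T$ be an $r$-flexible
$R$-algebra, and put $h=\lfloor r/2\rfloor+1$. If $\dim R<Kh$, then there are
$f_1,\ldots,f_K$ generating the unit ideal of $R$, and $R$-homomorphisms
$T\to R_{f_i}$.
\end{thm}
\pfbegin
All homomorphisms are over $R$. Call an ideal $J\subseteq R$ {\em good} if $T$
maps to every $R$-algebra $S$ with $JS=S$.

\medskip\noindent{\bf Claim:} For $0\leq j\leq h$ there is a good ideal with
$j$ generators such that every prime containing it has height at least $j$.

\medskip
For $j=0$ take the zero ideal. Suppose that $J=(a_1,\ldots,a_j)$ is such an
ideal and $j<h$. We may assume $J\neq R$. By Krull's theorem the minimal primes
of $J$ have height exactly $j$. Let $\Sigma$ be the complement of their union,
and put
$$W=R[y_1,\ldots,y_j]/(a_1y_1+\cdots+a_jy_j-1).$$
There is a homomorphism $\sigma_0:T\to W$ because $J$ is good, and a
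homomorphism $\sigma_1:T\to\Sigma^{-1}R$ because $\dim\Sigma^{-1}R=j<r$.

Each $a_i$ lies in all maximal ideals of $\Sigma^{-1}R$, so
$\dim\Sigma^{-1}R_{a_i}\leq j-1$. The ring $\Sigma^{-1}W_{a_i}$ is a polynomial
ring in $j-1$ variables over $\Sigma^{-1}R_{a_i}$, and the $a_i$ generate the
unit ideal of $W$. Hence
$$\dim\Sigma^{-1}W[\lambda]\leq 2j-1<r.$$
The pair $(\sigma_0,\sigma_1)$ defines a homomorphism from $T$ to this ring
modulo $\lambda(\lambda-1)$. It lifts to a homomorphism $H(\lambda)$ with
$H(0)=\sigma_0$ and $H(1)=\sigma_1$. Since $T$ is finitely presented, there is
$b\in\Sigma$ such that $\sigma_1$ and $H$ come from homomorphisms $T\to R_b$ and
$T\to W_b[\lambda]$ satisfying the same two conditions.

Every prime containing $J+bR$ has height at least $j+1$. To see that this ideal
is good, suppose that $JS+bS=S$, and choose $a\in JS$ with $aS+bS=S$. Then $W$
maps to $S_a$, and we obtain
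$$\sigma_0:T\to S_a,\qquad\sigma_1:T\to S_b,\qquad H:T\to S_{ab}[\lambda].$$
For all large $l$, the homomorphism $H(b^l\lambda)$ comes from some
$H':T\to S_a[\lambda]$. Indeed, after one such substitution the images of the
generators of $T$ lift to $S_a[\lambda]$, with constant terms given by
$\sigma_0$. The finitely many relations then take values that have zero
constant term and are killed by a power of $b$, so a second substitution makes
them zero. In the same way, $H(1-a^l\lambda)$ comes from some
$H'':T\to S_b[\lambda]$. Write $b^lu+a^lv=1$. Then $H'(u)$ and $H''(v)$ agree
over $S_{ab}$, and they glue to a homomorphism $T\to S$. This proves the claim.

\medskip
We now use induction on $K$. For $K=0$ the ring $R$ is zero. Otherwise, let $J$
be the ideal of the claim for $j=h$. Then $\dim R/J<(K-1)h$, so there are
$g_1,\ldots,g_{K-1}\in R$ generating the unit ideal modulo $J$, and
homomorphisms $T\to(R/J)_{g_i}$. The ideal generated by $J$ lies in the radical
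of $(1+JR_{g_i})^{-1}R_{g_i}$, so the $i$-th homomorphism lifts to this ring.
By finite presentation, $T$ maps to $R_{f_i}$ for some $f_i$ congruent to a
power of $g_i$ modulo $J$. Choose $f_K\in J$ with
$1-f_K\in(f_1,\ldots,f_{K-1})$. Since $J$ is good, $T$ also maps to $R_{f_K}$.
\pfend

\section{Reduction to a Smith Form at Infinity}
Put $s=t^{-1}$, and regard $R[t]$ and $R[[s]]$ as subrings of $R((s))$. For
$\nu\in\mathbb Z^n$ write $t^\nu=\diag(t^{\nu_1},\ldots,t^{\nu_n})$.

\begin{definition}
Let $\nu\in\mathbb Z^n$ with $\sum\nu_i=0$. A matrix $M\in GL_n(R[t])$ has
{\bf type} $\nu$ if $M=Pt^\nu Q$ for some $P,Q\in GL_n(R[[s]])$. We put
$$\Phi(\nu)=\sum_{\nu_i\neq 0}(2|\nu_i|-1).$$
\end{definition}

\begin{thm}\label{thm:descent}
Let $R$ be Noetherian, $n\geq 3$ and $r=\lfloor(n-1)/2\rfloor$. If
$M\in GL_n(R[t])$ has type $\nu$, then there is an $r$-flexible $R$-algebra $T$
such that $\rho(M)\leq 9\Phi(\nu)$ over $T[t]$.
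\end{thm}

The proof is postponed to section 5. We first derive the upper bound from it.

\begin{cor}\label{cor:type}
Let $R$ be a Noetherian domain of finite dimension $\delta$. If
$M\in GL_n(R[t])$ has type $\nu$, then over $R$
$$\ell\bigl(M(0)^{-1}M(1)\bigr)\leq 4050\,(n+4\delta)\,\Phi(\nu).$$
\end{cor}
\pfbegin
Apply {\bf Theorem~\ref{thm:cover}} to the algebra $T$ of
{\bf Theorem~\ref{thm:descent}}. Here $h=\lceil n/4\rceil$, so we can take
$K\leq 1+4\delta/n$. Over each $R_{f_i}[t]$ we have $\rho(M)\leq 9\Phi(\nu)$.
By {\bf Lemmas~\ref{lem:line}} and {\bf \ref{lem:glue}}, the length is at most
$15n\cdot 30K\cdot 9\Phi(\nu)$.
\pfend

\noindent{\bf Proof of Theorem~\ref{thm:upper}:}
Put $\kappa=1$ if $k$ is infinite. Write $x=(x_1,\ldots,x_m)$, and let
$A\in SL_n(k[x])$ have degree at most $d$. Matrices in $SL_n(k)$ and
unitriangular matrices have length $O(n^2)$, so a bounded number of such factors
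can be ignored.

\medskip\noindent{\em Step 1: Pivoting.}
Perform Gaussian elimination over $k(x)$, always choosing as pivot a remaining
entry of largest degree, where $\deg(f/g)=\deg f-\deg g$. All multipliers then
have degree at most $0$, and all pivots have degree at most $d$. So, after
multiplying $A$ on both sides by signed permutation matrices of determinant $1$,
its leading principal minors $\Delta_0=1,\Delta_1,\ldots,\Delta_n=1$ are
nonzero, and
\begin{equation}\label{eq:ldu}
A=L\cdot\diag(\Delta_i/\Delta_{i-1})\cdot U.
\end{equation}
Here $L$ and $U$ are lower and upper unitriangular. Their nonzero entries have
the form $g/\Delta_i$, where $g$ is a minor of $A$ with
$\deg g\leq\deg\Delta_i$. The integers $\mu_i=\deg\Delta_i-\deg\Delta_{i-1}$
satisfy $\mu_i\leq d$ and $\sum\mu_i=0$.

\medskip\noindent{\em Step 2: The curve.}
Choose a monic irreducible $\pi\in k[t]$ of degree $\kappa$ with
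$\pi(0)\pi(1)\neq 0$. The product of the leading forms of the $\Delta_i$ has
degree at most $n^2d$, and the field $k[t]/(\pi)$ has more than $n^2d$
elements. So there is $c\in k[t]^m$, of degree less than $\kappa$, at which
this product is nonzero modulo $\pi$. Put
$$\gamma(t)=\frac{\pi(1)\,t\,\pi(t)\,x+t(t-1)\,c(t)}{\pi(t)^2}.$$
Then $\gamma(0)=0$ and $\gamma(1)=x$, and the numerator has degree at most
$2\kappa$ in $t$. If $g\in k[x]$ has degree at most $j$, and $g_j$ is its
homogeneous part of degree $j$, then $\pi^{2j}g(\gamma)$ is a polynomial of
degree at most $2\kappa j$ in $t$, and
\begin{equation}\label{eq:res}
\pi^{2j}g(\gamma)\equiv t^j(t-1)^jg_j(c)\pmod\pi .
\end{equation}

Let $G=A(\gamma)$. Let $R\subseteq k[x]$ be the $k$-algebra generated by the
coefficients, with respect to $t$, of the entries of $\pi^{2d}G$. It is a
Noetherian domain of dimension
$$\delta\leq\min\bigl(m,\ n^2(2\kappa d+1)\bigr).$$
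We have $G\in SL_n(R[t,\pi^{-1}])$, and the degree bound gives
$G\in SL_n(R[[s]])$ as well.

\medskip\noindent{\em Step 3: Removing the poles.}
Let $\Lambda$ be the localization of $R[t]$ at the polynomials that are units
modulo $\pi$. Then $\Lambda/(\pi^l)=R[t]/(\pi^l)$ for all $l$, and
$\Lambda\cap R[t,\pi^{-1}]=R[t]$.

If $g$ is a minor of $A$ of degree at most $j$, then $\pi^{2j}g(\gamma)$ lies in
$R[t,\pi^{-1}]\cap k[x][t]$. This intersection is $R[t]$, because $\pi$ is
monic. For $g=\Delta_i$ and $j=\deg\Delta_i$, this element is a unit of
$\Lambda$ by (\ref{eq:res}). Substituting $\gamma$ in (\ref{eq:ldu}) therefore
gives
$$G=L'\pi^{-2\mu}U',$$
with $L'\in GL_n(\Lambda)$ and $U'$ upper unitriangular over $\Lambda$.

Choose an upper unitriangular $V$ over $R[t]$ with $U'V\equiv I$ modulo a high
power of $\pi$. Then $GV\pi^{2\mu}=L'\pi^{-2\mu}(U'V)\pi^{2\mu}$ has entries in
both $\Lambda$ and $R[t,\pi^{-1}]$, so it lies in $SL_n(R[t])$. Next, remove the
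polynomial parts of the entries of $\pi^{-2\mu}V\pi^{2\mu}$ by column
operations, one superdiagonal at a time. This gives
$\pi^{-2\mu}V\pi^{2\mu}=V_1V_2$, with $V_1$ and $V_2$ upper unitriangular over
$R[[s]]$ and $R[t]$ respectively. Put
$$B=V\pi^{2\mu}V_2^{-1},\qquad M=GB=G\pi^{2\mu}V_1\in SL_n(R[t]).$$
Since $\pi$ is $t^\kappa$ times a unit of $R[[s]]$, the matrix $M$ has type
$\nu=2\kappa\mu$. Moreover,
$$\Phi(\nu)\leq 2\sum|\nu_i|=4\sum_{\nu_i>0}\nu_i\leq 8n\kappa d.$$

Finally, $G(0)=A(0)$ and $G(1)=A$, so
$$A=A(0)\,B(0)\cdot M(0)^{-1}M(1)\cdot B(1)^{-1}.$$
The matrices $B(0)$ and $B(1)$ are triangular with diagonal part in $SL_n(k)$.
By {\bf Corollary~\ref{cor:type}},
$$\ell(A)\leq 32400\,n\kappa d\,(n+4\delta)+O(n^2),$$
and $\delta\leq 3\min(m,n^2\kappa d)$.
\pfend

\section{Realization of Matrices of Type $\nu$}
{\em Murthy's Algorithm} (\cite{gm}, \cite[section 5]{pw}) works over a local
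ring, and lowers the degree of a monic entry of a $2\times 2$ block by splitting
off a factor $t$. Our step does the same to the type of an $n\times n$ matrix.
It involves conjugation by $\diag(t,1,\ldots,1)$, a device that Suslin used in
\cite{suslin}.

In this section $R$ is Noetherian, $r=\lfloor(n-1)/2\rfloor$ and $p=n-r$, so
that $p\geq r+1\geq 2$. For a matrix $P$ over $R[[s]]$, let $P_\infty$ be its
value at $s=0$. Let $\Theta_i$ be the diagonal matrix with $t$ in position $i$
and $1$ elsewhere.

\begin{lemma}\label{lem:conj}
Let $M\in GL_n(R[t])$ with $M(0)=I$, and suppose that its $(2,1)$ entry is
monic. Then $\Theta_1M\Theta_1^{-1}\in GL_n(R[t])$, and there is an $r$-flexible
$R$-algebra $T$ such that, over $T[t]$,
$$\rho(M)\leq\rho(\Theta_1M\Theta_1^{-1})+8.$$
\end{lemma}
\pfbegin
The first column of $M$ is $(\alpha,tc)$, where $\alpha=1+ta$,
$c\in R[t]^{n-1}$ and $c_1$ is monic. This gives the first assertion.

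The algebra $B=R[t]/(c_1)$ is free of finite rank, the vector
$(c_2,\ldots,c_{n-1},\alpha)$ is unimodular over $B$, and $n-2\geq r$. By
{\bf Lemma~\ref{lem:flex}} there are an $r$-flexible $T$ and
$z\in T[t]^{n-1}$, with $z_1=0$, such that $c'=c+\alpha z$ is unimodular over
$T[t]$. Choose a row $y$ with $yc'=1$. Multiplying on the left, in turn, by
$$X_1=\begin{pmatrix}1&0\\tz&I\end{pmatrix},\quad
X_2=\begin{pmatrix}1&-ay\\0&I\end{pmatrix},\quad
X_3=\begin{pmatrix}1&0\\-tc'&I\end{pmatrix}$$
takes the first column to $(\alpha,tc')$, then to $(1,tc')$, then to $\e_1$. A
line matrix $X_4$ of the same shape as $X_2$ clears the first row, so that
$$X_3X_2X_1MX_4=\begin{pmatrix}1&0\\0&M_0\end{pmatrix}.$$
The right side commutes with $\Theta_1$, and each $\Theta_1X_i\Theta_1^{-1}$ is
again a line matrix over $T[t]$. Thus $M$ is obtained from
$\Theta_1M\Theta_1^{-1}$ by multiplying on the two sides by eight line matrices
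in all. Now use (\ref{eq:rho}).
\pfend

\begin{lemma}\label{lem:step}
Let $M\in GL_n(R[t])$ have type $\nu$, where $\nu_1\geq\cdots\geq\nu_n$ and
$\nu_1>0\geq\nu_p$. Then there are an $r$-flexible $R$-algebra $T$ and
$M'\in GL_n(T[t])$ of type $\nu-\e_1+\e_p$ such that $\rho(M)\leq\rho(M')+9$
over $T[t]$.
\end{lemma}
\pfbegin
We may assume $M(0)=I$, and we may replace $R$ by an $r$-flexible algebra a
finite number of times. Write $M=Pt^\nu Q$. Let $\xi$ be the first row of
$Q_\infty$, and let $\eta_1,\ldots,\eta_n$ be the rows of $P_\infty^{-1}$.

\medskip\noindent{\em Step 1: Finding a column $w$ with $\xi w=\eta_pw=1$.}
The $r\times n$ matrix $\beta$ with rows $\eta_{p+1},\ldots,\eta_n$ has a right
inverse $\sigma$. Choose $w_0\in R^n$ with $\xi w_0=1$, and put
$$b=\beta w_0,\qquad w_1=w_0-\sigma b,\qquad a=\xi w_1=1-\xi\sigma b.$$
Then $\beta w_1=0$ and $(b,a)$ is unimodular. By {\bf Lemma~\ref{lem:flex}} with
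$B=R$, we may assume that $b+az$ is unimodular for some $z\in R^r$. The column
$$w=w_0+a\sigma z-(\xi\sigma z)w_1$$
has $\xi w=1$ and $\beta w=b+az$. Hence there are $c_j\in R$ with
$(\eta_p+\sum_{j>p}c_j\eta_j)w=1$.

Let $g=I+\sum_{j>p}c_je_{pj}$. Since $\nu_j\leq\nu_p$ for $j>p$, we have
$t^{-\nu}gt^\nu\in GL_n(R[[s]])$. Replace $P$ by $Pg^{-1}$ and $Q$ by
$t^{-\nu}gt^\nu Q$. This leaves $M$ and $\xi$ unchanged, and the new row
$\eta=\eta_p$ satisfies $\eta w=1$.

\medskip\noindent{\em Step 2: Lowering the type.}
For a row $\zeta$ over $R$ with $\zeta w=1$, put $D_\zeta=I+(t-1)w\zeta$. It has
determinant $t$ and inverse $I+(s-1)w\zeta$. Define
$$M'=D_\eta MD_\xi^{-1}.$$
Since $Mw\equiv w$ modulo $t$ and $D_\eta w=tw$, the column $D_\eta Mw$ is
divisible by $t$. So $M'$ has polynomial entries, and $\det M'=\det M$.

The matrix $QD_\xi^{-1}$ has entries in $R[[s]]$, and at $s=0$ its first row is
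$\xi(I-w\xi)=0$. Therefore $Q'=\Theta_1QD_\xi^{-1}$ has entries in $R[[s]]$. Its
determinant is $\det Q$, so $Q'\in GL_n(R[[s]])$. In the same way,
$P'=\Theta_pP^{-1}D_\eta^{-1}\in GL_n(R[[s]])$. Hence
$$M'=P'^{-1}\cdot\Theta_pt^\nu\Theta_1^{-1}\cdot Q'$$
has the required type.

\medskip\noindent{\em Step 3: Comparing $M$ with $M'$.}
We have $D_\eta D_\xi^{-1}=I+(t-1)w(\eta-\xi)$, where $w$ is unimodular and
$(\eta-\xi)w=0$. So $\rho(D_\eta D_\xi^{-1})\leq 1$, and
\begin{equation}\label{eq:one}
\rho(D_\eta MD_\eta^{-1})\leq\rho(M')+1.
\end{equation}
Let $H\in GL_n(R)$ have first row $\eta$, followed by the rows
$\eta_j-(\eta_jw)\eta$ for $j\neq p$ in increasing order. Then $Hw=\e_1$ and
$HD_\eta H^{-1}=\Theta_1$.

The column $t^{-\nu_1}Mw$ has entries in $R[[s]]$. Its value at $s=0$ is
$P_\infty\Pi Q_\infty w$, where $\Pi$ is the projection onto the coordinates $i$
with $\nu_i=\nu_1$. On this value, $\eta_1$ gives $\xi w=1$, and $\eta$ gives
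$0$ because $\nu_p<\nu_1$. So the $(2,1)$ entry of $HMH^{-1}$, which is
$(\eta_1-(\eta_1w)\eta)Mw$, is monic of degree $\nu_1$. By
{\bf Lemma~\ref{lem:conj}} applied to $HMH^{-1}$, we get
$\rho(M)\leq\rho(D_\eta MD_\eta^{-1})+8$ after passing to an $r$-flexible
algebra. Together with (\ref{eq:one}), this proves the lemma.
\pfend

\noindent{\bf Proof of Theorem~\ref{thm:descent}:}
We use induction on $\Phi(\nu)$, for all $R$ at once. We may assume $M(0)=I$
and, by absorbing permutation matrices into $P$ and $Q$, that
$\nu_1\geq\cdots\geq\nu_n$.

\medskip\noindent Case 1: $|\nu_i|\leq 1$ for all $i$.

Both $M$ and $M^{-1}$ have degree at most $1$, so $M=I+tN$ with $N^2=0$. Here
$N=\sum_{\nu_i=1}u_iv_i$, where $u_i$ is the $i$-th column of $P_\infty$ and
$v_i$ is the $i$-th row of $Q_\infty$. These two matrices are invertible, so
$N^2=0$ gives $v_iu_j=0$ whenever $\nu_i=\nu_j=1$. Hence
$M=\prod_{\nu_i=1}(I+tu_iv_i)$, and $\rho(M)\leq\Phi(\nu)$ with $T=R$.

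\medskip\noindent Case 2: $|\nu_i|\geq 2$ for some $i$.

Then $\nu_1>0>\nu_n$. Consider the condition
\begin{equation}\label{eq:cond}
\nu_p<0,\qquad\mbox{or}\qquad\nu_p=0\ \mbox{ and }\ \nu_1\geq 2.
\end{equation}
The matrix $M^{-1}$ has type $(-\nu_n,\ldots,-\nu_1)$, whose $p$-th entry is
$-\nu_{r+1}$. If (\ref{eq:cond}) failed for both $M$ and $M^{-1}$, we would have
$0\leq\nu_p\leq\nu_{r+1}\leq 0$, and then $\nu_1\leq 1$ and $\nu_n\geq-1$. This
is excluded. Inversion changes neither $\rho$ nor $\Phi$, so we may assume
(\ref{eq:cond}).

Moving a nonzero entry of $\nu$ one step towards $0$ lowers $\Phi$ by $1$ if the
entry is $\pm1$, and by $2$ otherwise. Changing an entry from $0$ to $1$ raises
$\Phi$ by $1$. So (\ref{eq:cond}) gives $\Phi(\nu-\e_1+\e_p)\leq\Phi(\nu)-1$.
Now apply {\bf Lemma~\ref{lem:step}}, and then the induction hypothesis to $M'$.
\pfend

\section{Unavoidable Factors}
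The idea of this section is van der Kallen's \cite{vdk}: a short realization
forces an element of $K_2$ to be defined over a small field. We need an example
that makes this quantitative in both $n$ and $d$.

Let $St(S)$ be the stable Steinberg group, with generators $x_{ij}(a)$, and let
$K_2(S)$ be the kernel of $St(S)\to GL(S)$; see \cite{milnor}. Differentials are
taken over $\mathbb Z$. For a field $F$, the map $\dlog:K^M_j(F)\to\Omega^j_F$
on Milnor $K$-theory sends $\{a_1,\ldots,a_j\}$ to $\bigwedge\dd a_i/a_i$. We use
the following facts.
\begin{enumerate}
\item For a field $F$, we have $K_2(F)=K_2^M(F)$ \cite{milnor} and
$K_2(F[t])=K_2(F)$ \cite{quillen}.
\item For a local ring, $K_2$ is generated by the symbols $\{a,b\}$ of units
\cite{stein}.
\item If $F$ has characteristic $p>0$, then $\dlog$ is injective on
$K_j^M(F)/p$ (Bloch, Kato and Gabber \cite{bk}), and $K_j^M(F)$ has no
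$p$-torsion \cite{izh}.
\end{enumerate}

Let $d$ be even and $q=\binom n2d$. Let $Y_1,\ldots,Y_d$ be generic $n\times n$
matrices, strictly upper triangular for odd indices and strictly lower
triangular for even indices. Call their entries $y=(y_1,\ldots,y_q)$, and put
$$A(t)=(I+tY_1)(I+tY_2)\cdots(I+tY_d).$$
Writing each $I+tY_j$ as a product of matrices $E_{ab}(ty_i)$ gives a lift
$w(t)\in St(\mathbb Z[y,t])$ of $A(t)$ with $w(0)=1$.

Let $\Delta_i$ be the leading principal minors of $A(1)$, let $\Delta$ be their
product, and let $S=\mathbb Z[y,\Delta^{-1}]$. Over $S$ we have the Gauss
decomposition $A(1)=LDU$. Lift $L$ and $U$ by lower and upper generators
respectively. Lift $D$ by the usual word $\prod h_{i,i+1}(\Delta_i)$, whose
arguments are $\pm\Delta_i^{\pm1}$ and $\pm1$. Let $w'\in St(S)$ be the product
of the three lifts, and put
$$\alpha=w'^{-1}w(1)\in K_2(S).$$

\begin{lemma}\label{lem:form}
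For every prime field $k_0$, the form $\dlog\alpha\in\Omega^2_{k_0(y)}$ is
nondegenerate.
\end{lemma}
\pfbegin
For any ring $S'$, the expression
$c(g,h)=\tr(g^{-1}\dd g\wedge\dd h\,h^{-1})$, familiar from the
Polyakov--Wiegmann identity, is a $2$-cocycle on $GL(S')$ with values in
$\Omega^2_{S'}$. It vanishes on the group of matrices that are unitriangular for
any one ordering of the indices, and each Steinberg relation takes place in such
a group. So there is a natural map $\omega:St(S')\to\Omega^2_{S'}$ with
$$\omega(x_{ij}(a))=0,\qquad\omega(gh)=\omega(g)+\omega(h)+c(g,h).$$
The symbol $\{a,b\}$ is the commutator of lifts of $g=\diag(a,a^{-1},1)$ and
$h=\diag(b,1,b^{-1})$. Hence
$$\omega\{a,b\}=c(g,h)-c(h,g)=2\,\frac{\dd a}{a}\wedge\frac{\dd b}{b}.$$

To first order in $y$ we have $\Delta_i=1$, $L=I+\sum_{j\ {\rm even}}Y_j$ and
$U=I+\sum_{i\ {\rm odd}}Y_i$. So at $y=0$,
\begin{eqnarray*}
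\omega(\alpha)&=&\sum_{i<j}\tr(\dd Y_i\wedge\dd Y_j)-\tr(\dd L\wedge\dd U)\\
&=&2\sum_{j\ {\rm even}}\tr\bigl(\dd(Y_1+Y_3+\cdots+Y_{j-1})\wedge\dd Y_j\bigr).
\end{eqnarray*}
Thus $\theta=\omega(\alpha)/2$ has Pfaffian $\pm1$ at $y=0$. Over
$\mathbb Q(y)$ we have $\theta=\dlog\alpha$, which settles characteristic $0$.

For a prime $p$, write $\alpha=\sum\{a_i,b_i\}$ over the local ring
${\cal O}=\mathbb Z[y]_{(p)}$, whose residue field is $\mathbb F_p(y)$. Then
$\theta=\sum(\dd a_i/a_i)\wedge(\dd b_i/b_i)$ has coefficients in
${\cal O}\cap\frac12S\subseteq\mathbb Z_{(p)}[y,\Delta^{-1}]$. Its reduction
modulo $p$ is $\dlog\alpha$, and still has Pfaffian $\pm1$ at $y=0$.
\pfend

\begin{lemma}\label{lem:low}
For every field $F\supseteq k_0(y)$, the matrix $A(t)$ has length at least $q/2$
over $F[t]$.
\end{lemma}
\pfbegin
Suppose that $A(t)=\prod_{l=1}^NE_{i_lj_l}(a_l(t))$ with $2N<q$. We may assume
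that $F$ is finitely generated. Let $v(t)=\prod x_{i_lj_l}(a_l(t))$. The element
$w(t)v(t)^{-1}$ lies in $K_2(F[t])=K_2(F)$, so it has the same value at $0$ and
at $1$. That is, $w(1)=v(0)^{-1}v(1)$.

Let $F_1$ be the field generated by the $2N$ elements $a_l(0),a_l(1)$. It
contains the entries of $A(1)$, so the word $w'$ is defined over $F_1$. Hence
the image of $\alpha$ in $K_2(F)$ comes from
$w'^{-1}v(0)^{-1}v(1)\in K_2(F_1)$. Also $\Omega^q_{F_1}=0$, since $2N<q$. Put
$j=q/2$.

In characteristic $0$ it follows that $(\dlog\alpha)^j=0$ in $\Omega_F^q$. The
$\dd y_i$ are linearly independent over $F$, so this contradicts
{\bf Lemma~\ref{lem:form}}.

In characteristic $p$ we must allow for inseparability. By fact 3, the group
$K_q^M(F_1)$ is $p$-divisible. So $\alpha^j$ is divisible by every power of $p$
in $K^M_q(F)$. Let $F_0\subseteq F$ be a purely transcendental extension of
$k_0(y)$ with $[F:F_0]$ finite. Taking norms, we find that $[F:F_0]\alpha^j$ is
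divisible by every power of $p$ in $K_q^M(F_0)$. Write $\alpha=\sum\sigma_i$ as
a sum of symbols over $k_0(y)$, and put
$$\beta=\sum_{i_1<\cdots<i_j}\sigma_{i_1}\cdots\sigma_{i_j}.$$
Since $2\sigma_i^2=0$, we have $2\alpha^j=2\,j!\,\beta$. As there is no
$p$-torsion, it follows that $\beta\in pK_q^M(F_0)$, so $\dlog\beta=0$ in
$\Omega^q_{F_0}$. But $\dlog\beta$ is the Pfaffian of $\dlog\alpha$ times
$\dd y_1\wedge\cdots\wedge\dd y_q$, which is nonzero by
{\bf Lemma~\ref{lem:form}}.
\pfend

\noindent{\bf Proof of Theorem~\ref{thm:lower}:}
First let $d$ be even. If $k$ contains $q$ algebraically independent elements
$y$, apply {\bf Lemma~\ref{lem:low}} to $A(x_1)$; in a realization, the other
variables can be set to $0$. If $m\geq q$, take $y_i=x_i$ and consider $A(1)$.
Substituting $ty$ for $y$, and $0$ for the other variables, turns a realization
of $A(1)$ into a realization of $A(t)$ over $k(y)[t]$. In both cases
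$\ell_k(n,m,d)\geq\binom n2d/2$.

For odd $d\geq 3$, use $d-1$. For $d=1$, the matrix $I+Y_1$ has $\binom n2$
algebraically independent entries, so it needs $\binom n2$ factors. In all cases
the bound is at least $\binom n2d/3\geq n^2d/9$.
\pfend

\begin{remark}
We have not decided whether $\ell_k(n,m,d)=O(n^2d)$ holds uniformly in $m$. For
every infinite field, our results place $\sup_m\ell_k(n,m,d)$ between $n^2d/9$
and $2Cn^3d^2$. Some hypothesis is needed in Theorem~\ref{thm:lower}, since for
finite $k$ and $m=1$ the length is bounded independently of $d$ \cite{nica}. We
make no claim about bounded generation over $\mathbb Q$ with $m$ fixed, or about
the degrees of the factors in Theorem~\ref{thm:upper}.
\end{remark}

\end{document}
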